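\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\LR}{\widetilde{\mathcal{L}}}

\begin{document}

\title{Quantum work statistics from Loschmidt echoes\\ and the optimal speed limit on information scrambling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The work distribution of a finite quantum system is shown to be fixed, up to the free-energy difference, by the Loschmidt echoes of the forward and reverse protocols, with no phase information. An exact sum rule expresses the entropy production $\Sigma$ in terms of the two echoes and the Fisher zeros, and the least $\Sigma$ compatible with a given echo at a given time is determined. At inverse temperature $\beta$, a sustained decay of the echo to $e^{-S}$ requires a time $(\beta/\pi)\ln(1+S/\Sigma)$. This limit sharpens the known universal bound on sustained information scrambling, and it is attained asymptotically by the work statistics of time reversal.
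\end{abstract}

\section*{Introduction}

Irreversibility is quantified in two ways in quantum physics. Thermodynamics uses the dissipated work, the excess of the mean work over the change in free energy, whose fluctuations obey the Jarzynski and Crooks relations \cite{Jarzynski,Crooks,TLH}. Quantum dynamics uses the Loschmidt echo, the probability of recovering a state after an imperfect time reversal \cite{Gorin}. The two were linked by Silva for the quench of an energy eigenstate \cite{Silva}. Chenu, Egusquiza, Molina-Vilaplana and del Campo extended the link to arbitrary states and protocols, identifying the characteristic function of work with the echo amplitude of a purified state \cite{Chenu18}. Their relation has since been applied to chaotic systems \cite{Chenu19} and has a counterpart for quasiprobabilities \cite{Lostaglio}. It concerns a complex amplitude, however. The echo is only its squared modulus, and the expansion given in Ref.~\cite{Chenu18} contains none of the odd cumulants of work, not even the mean. For time reversal the echo is the spectral form factor, a probe of information scrambling whose decay is constrained by unitarity and analyticity \cite{delCampo,MAC}. Vikram, Shou and Galitski used such constraints to prove that sustained scrambling takes a time logarithmic in the entropy \cite{VSG}, as anticipated for black holes \cite{Sekino}, with examples that come within a factor of two of the leading logarithm. Most recently, logarithmic bounds have been proved for a different diagnostic, the thermal out-of-time-order correlator \cite{MLD}.

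This Report completes the relation of Ref.~\cite{Chenu18} to a two-way correspondence between work statistics and echo probabilities, and determines how much dissipation the decay of an echo requires. We first reconstruct the full work distribution from the forward and reverse echoes. We then obtain an exact sum rule for the dissipated work, together with its minimum for a given echo. The sum rule yields a bound on the scrambling time that strengthens that of Ref.~\cite{VSG}. Finally, we construct Hamiltonians showing that neither its prefactor nor the argument of its logarithm can be improved.

\section*{Results}

\subsection*{Universal reconstruction of quantum work statistics from Loschmidt echoes}

Consider a system with a finite-dimensional Hilbert space, driven from $\hat H_0$ to $\hat H_\tau$ with evolution operator $\hat U$, in units with $\hbar=k_B=1$. It starts in the Gibbs state $e^{-\beta\hat H_0}/Z_0$, with $0<\beta<\infty$. Energy measurements before and after the driving define the work distribution $p(W)$ \cite{TLH}. Its characteristic function is \cite{Chenu18}
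\begin{equation}\label{chi}
\chi(t)=\la e^{itW}\ra=\frac{1}{Z_0}\tr\!\left[\hat U^\dagger e^{it\hat H_\tau}\hat U e^{-(\beta+it)\hat H_0}\right]
=\la\Psi_0|\,e^{it\hat U^\dagger\hat H_\tau\hat U}e^{-it\hat H_0}\otimes\mathbf 1\,|\Psi_0\ra ,
\end{equation}
where $|\Psi_0\ra$ is the thermofield double state, and the Loschmidt echo is $\LE(t)=|\chi(t)|^2$. The reverse protocol starts from $e^{-\beta\hat H_\tau}/Z_\tau$, applies $\hat U^\dagger$ and ends with a measurement of $\hat H_0$. We denote its characteristic function by $\widetilde\chi$ and its echo by $\LR=|\widetilde\chi|^2$.

Cyclicity of the trace gives the Crooks relation in the form $\chi(i\beta-t)=e^{-\beta\Delta F}\widetilde\chi(t)$, with $e^{-\beta\Delta F}=Z_\tau/Z_0$ \cite{TH}. Both echoes are therefore contained in the single function
\begin{equation}\label{G}
G(z)=\la e^{iz(W-\Delta F)}\ra=\sum_j p_j\,e^{izw_j},\qquad w_0<w_1<\dots,\quad p_j>0,
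\end{equation}
which satisfies, for real $t$,
\begin{equation}\label{edges}
G(0)=G(i\beta)=1,\qquad |G(t)|^2=\LE(t),\qquad |G(t+i\beta)|^2=\LR(t).
\end{equation}
The entropy production, or dissipated work in units of the temperature, is
\begin{equation}\label{Sigma}
\Sigma=\beta(\la W\ra-\Delta F)=\beta\la W\ra+\ln\la e^{-\beta W}\ra .
\end{equation}
Only Eqs.~(\ref{G})--(\ref{Sigma}) are used in what follows. The results thus hold for any distribution with finite support, and hence for any initial state. In that case $\beta>0$ is a free parameter, $\Delta F=-\beta^{-1}\ln\la e^{-\beta W}\ra$, and Eq.~(\ref{edges}) defines $\LR$.

One echo does not determine $\Sigma$. For instance, exchanging the weights of a two-valued distribution leaves $\LE$ unchanged but changes $\Sigma$. We now show that two echoes determine the entire distribution of $W-\Delta F$.

Each echo is a finite sum of cosines, so its values on any time interval fix its continuation to complex times,
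\begin{equation}
\LE(z)=G(z)G(-z),\qquad \LR(z)=G(i\beta+z)G(i\beta-z).
\end{equation}
The factor $G(-z)$ cancels in the meromorphic function
\begin{equation}
r(z)\equiv\frac{\LE(z)}{\LR(z+i\beta)}=\frac{G(z)}{G(z+2i\beta)} .
\end{equation}
Since $G(iy)>0$ for real $y$, the product below is well defined for all real $t$ outside a countable set, and it telescopes,
\begin{equation}
\prod_{k=0}^{N-1}\frac{r(t+2ik\beta)}{r(2ik\beta)}=G(t)\,\frac{G(2iN\beta)}{G(t+2iN\beta)} .
\end{equation}
As $y\to+\infty$ the lowest work value dominates the sum (\ref{G}), so that $G(t+iy)/G(iy)\to e^{itw_0}$ and $r(iy)\to e^{2\beta w_0}$. We arrive at the inversion formula
\begin{equation}\label{inversion}
\chi(t)=e^{it(\Delta F+w_0)}\prod_{k=0}^{\infty}\frac{r(t+2ik\beta)}{r(2ik\beta)},
\qquad w_0=\frac{1}{2\beta}\lim_{y\to\infty}\ln r(iy),
\end{equation}
with the remaining values of $t$ fixed by continuity.

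Apart from $\Delta F$, the right-hand side involves only the two echoes. The offset $\Delta F$ cannot be recovered, because adding a constant to $\hat H_\tau$ changes neither of them. When the reverse protocol coincides with the forward one, $\LR=\LE$ and a single echo suffices. The mechanism is known in optics, where a phase is retrieved from two intensities recorded with and without an exponential filter \cite{Walker,Wood}. Here no filter has to be built, since the Crooks relation makes the reverse protocol act as one.

\subsection*{Dissipated work and the decay of the Loschmidt echo}

Equation (\ref{inversion}) requires complex times. We next relate the dissipation to the echoes at real times. Let
\begin{equation}
\kappa=\pi/\beta,\qquad \theta=\kappa y,\qquad J(y)=-\ln G(iy),\qquad 0<y<\beta .
\end{equation}
By convexity, $|G(t+iy)|\le G(iy)\le1$. The map $\zeta=e^{\kappa z}$ therefore turns $G$ into an analytic function on the upper half-plane that is bounded by one. The forward echo lies on the positive half-line and the reverse echo on the negative one.

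We use the canonical factorization theorem (Ref.~\cite{Garnett}, Chapter II, Sections 5 and 6). For a nonzero bounded analytic function, the logarithm of the modulus equals the Poisson integral of its boundary values, minus the Green functions of its zeros, minus the Poisson integral of a nonnegative singular measure. This measure vanishes on every boundary arc across which the function continues analytically.

As $G$ is entire, the singular measure can only sit at $\zeta=0$ or $\zeta=\infty$. A mass $m>0$ at either point would imply $|G(t+i\beta/2)|\le\exp(-me^{\kappa|t|})$ in one direction of time. This is impossible, because the time average of $|G(t+i\beta/2)|^2$ is $\sum_jp_j^2e^{-\beta w_j}>0$. Evaluating the factorization at $\zeta=e^{i\theta}$, and using that the echoes are even in $t$, we find
\begin{equation}\label{PJ}
J(y)=\frac{\sin\theta}{2\beta}\int_0^\infty\! dt\left[\frac{-\ln\LE(t)}{\cosh\kappa t-\cos\theta}+\frac{-\ln\LR(t)}{\cosh\kappa t+\cos\theta}\right]
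+\frac12\sum_k\ln\!\left[1+\frac{2\sin\theta\sin\theta_k}{\cosh\kappa\xi_k-\cos(\theta-\theta_k)}\right].
\end{equation}
Here $z_k=\xi_k+i\theta_k/\kappa$, with $0<\theta_k<\pi$, are the zeros of $\chi$ inside the strip, counted with multiplicity. These are the Fisher zeros familiar from dynamical phase transitions \cite{Heyl}.

We multiply Eq.~(\ref{PJ}) by $\beta/y$ and let $y\to0$. The left-hand side tends to $\Sigma$. The two integrals converge by monotone and dominated convergence, respectively. Since $G(0)=1$, the quantities $d_k=\cosh\kappa\xi_k-\cos\theta_k$ are bounded away from zero. For small $\theta$ the denominators in the sum then exceed $d_k/2$, so the $k$-th term is at most $2\theta\sin\theta_k/d_k$. Fatou's lemma shows that $\sum_k\sin\theta_k/d_k$ is finite, and the limit can be taken term by term. The result is the sum rule
\begin{equation}\label{sumrule}
\Sigma=\frac{\pi}{4\beta}\int_0^\infty\! dt\left[\frac{-\ln\LE(t)}{\sinh^2(\pi t/2\beta)}+\frac{-\ln\LR(t)}{\cosh^2(\pi t/2\beta)}\right]
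+\pi\sum_k\frac{\sin\theta_k}{\cosh\kappa\xi_k-\cos\theta_k}.
\end{equation}

Every term is nonnegative, so Eq.~(\ref{sumrule}) refines the second law $\Sigma\ge0$, arbitrarily far from equilibrium. The integral alone is a lower bound on the dissipation, and it is exact if and only if the open strip contains no zeros. This is the case whenever $p_0>1/2$, because the first term in Eq.~(\ref{G}) then outweighs the rest. As a check, inserting the Gaussian echoes $\LE=\LR=e^{-\Delta W^2t^2}$ in the integral gives $\beta^2\Delta W^2/2$, the fluctuation-dissipation value. Logarithmic integrals of a survival amplitude go back to Khalfin's analysis of nonexponential decay, where analyticity follows from a spectrum bounded from below \cite{Khalfin}. In Eq.~(\ref{sumrule}) the fluctuation theorem plays that role, and the integral acquires a thermodynamic value.

An echo known at a single time $t>0$ also constrains the dissipation, and the optimal constraint can be found exactly. Suppose first that the work takes the values $0$ and $\omega>0$, with probabilities $1-q$ and $q$. Then
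\begin{equation}\label{two}
\LE(t)=1-4q(1-q)\sin^2\frac{\omega t}{2},\qquad \Sigma=\sigma(\beta\omega,q),\qquad \sigma(s,q)\equiv qs+\ln(1-q+qe^{-s}).
\end{equation}
We show that no distribution dissipates less than the best one of this form. The argument develops the tangent-curve method used for the Margolus--Levitin bound \cite{ML,GLM}.

Assume $\LE(t)<1$, and set $x=\beta(W-\Delta F)$, $u=t/\beta$ and $\psi(x)=e^{-x}+x-1$, so that $\la\psi\ra=\Sigma$. Let $V(c)$ be the infimum of $\la\psi\ra$ over all probability measures with $\la e^{iux}\ra=c$. It is finite and convex on the closed unit disk. It is also attained, since minimizing sequences are tight by the growth of $\psi$ at $\pm\infty$. At the interior point $c=G(t)$ it has a subgradient $\lambda\in\mathbb C$, and thus, for every $x$,
\begin{equation}
g(x)\equiv\psi(x)-\re(\lambda^*e^{iux})\ \ge\ V(e^{iux})-\re(\lambda^*e^{iux})\ \ge\ V(c)-\re(\lambda^*c).
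\end{equation}
Averaging over a minimizing measure gives equality, so that measure is supported on the global minima of $g$.

There are at most two such minima. This is clear for $\lambda=0$, so let $\lambda\neq0$ and $T=2\pi/u$. If two minima obeyed $x'-x>T$, strict convexity of $\psi$ would give $g(x+T)+g(x'-T)<g(x)+g(x')$, which is absurd. Three minima would therefore span an interval of length at most $T$. By Rolle's theorem, $g'$ would have five zeros in it, $g''$ four zeros in its interior, and $(e^xg'')'$ three. But $(e^xg'')'=u^2\re[\lambda^*(1+iu)e^{(1+iu)x}]$ has zeros spaced by $T/2$, and at most two fit in the interior.

The minimizer is hence two-valued and has the same echo $\LE(t)$. Its entropy production, $\la x\ra+\ln\la e^{-x}\ra$, is at most its mean value of $\psi$, which is $V(c)\le\Sigma$. It remains to optimize within Eq.~(\ref{two}). The function $\sigma$ and its slope vanish at $s=0$, and
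\[
\partial_s^2\sigma=\frac{1}{4\cosh^2[(s+\ell)/2]},\qquad \ell=\ln\frac{1-q}{q}.
\]
Thus $\sigma$ increases with $s\ge0$, and $\sigma(s,q)\le\sigma(s,1-q)$ for $q\le1/2$. We may take $v=\omega t/2\le\pi/2$ and $q\le1/2$, which gives
\begin{equation}\label{qsl}
\Sigma\ \ge\min_{\arccos\sqrt{\LE(t)}\,\le\, v\,\le\,\pi/2}\sigma\!\left(\frac{2\beta v}{t},\,q_v\right),
\qquad q_v=\frac12\left[1-\sqrt{1-\frac{1-\LE(t)}{\sin^2v}}\,\right].
\end{equation}
For every $t$, $\beta$ and value of the echo, equality is reached by a thermal qubit with excited population $q_v$ whose upper level is suddenly raised by $2v/t$. In particular, an echo that vanishes at time $t_\perp$ requires
\begin{equation}
\Sigma\ge\ln\cosh\frac{\pi\beta}{2t_\perp}.
\end{equation}

Equation (\ref{qsl}) contains both standard quantum speed limits, as seen by varying $\beta$ at fixed $p(W)$. For $\beta\to0$ one has $\Sigma\simeq\beta^2\Delta W^2/2$, and it reduces to the Mandelstam--Tamm bound $t\,\Delta W\ge\arccos\sqrt{\LE}$ \cite{MT}. For $\beta\to\infty$ it becomes $t(\la W\ra-W_{\min})\ge\min_v2vq_v$. This is the Margolus--Levitin bound at arbitrary fidelity \cite{ML,GLM}, proved analytically in Ref.~\cite{HS}.

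\subsection*{Quantum work statistics of time reversal and the scrambling time}

A qubit can make the echo vanish at an instant, but scrambling requires it to stay small. As a finite system eventually recurs, we suppose that
\begin{equation}\label{window}
\LE(t)\le e^{-S}\qquad\text{for}\quad t_1\le t\le t_2,
\end{equation}
with $S>0$. Keeping only this window in the first integrals of Eqs.~(\ref{sumrule}) and (\ref{PJ}) yields
\begin{align}
\Sigma&\ge S\left[\frac{1}{e^{\kappa t_1}-1}-\frac{1}{e^{\kappa t_2}-1}\right],\label{cost}\\
J(y)&\ge\frac S\pi\,[\phi(t_1)-\phi(t_2)],\qquad \phi(t)=\arctan\frac{\sin\theta}{e^{\kappa t}-\cos\theta}.\label{costy}
\end{align}
The terms in $t_2$ decay exponentially on the thermal time scale. We call the decay sustained when they are negligible, and omit them from the simplified forms below. Equation (\ref{cost}) then reads
\begin{equation}\label{tstar}
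t_1\ \ge\ t_*\equiv\frac{\beta}{\pi}\ln\left(1+\frac{S}{\Sigma}\right).
\end{equation}
For finite $t_2$, the same inequality holds exactly with $\Sigma$ replaced by $\Sigma+S/(e^{\kappa t_2}-1)$.

A sudden quench has $\Sigma\le2\beta\|\hat H_\tau-\hat H_0\|$. After a bounded local perturbation of an $N$-particle system, the echo therefore cannot settle at a value $e^{-S}$ with $S\propto N$ before a time $(\beta/\pi)\ln N-O(1)$, whatever the interactions.

The quench $\hat H_\tau=(\beta'/\beta)\hat H_0$ includes time reversal as the case $\beta'=-\beta$. Its echo is the spectral form factor $|Z(\beta+it')/Z(\beta)|^2$ at $t'=|\beta'-\beta|t/\beta$, where $Z(\beta)=\tr\,e^{-\beta\hat H_0}$. Its entropy production is the relative entropy $D(\hat\rho_\beta\|\hat\rho_{\beta'})$ between two Gibbs states of $\hat H_0$. A sustained decay of the form factor to $e^{-S}$ can thus begin only at
\begin{equation}
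t'\ \ge\ \frac{|\beta'-\beta|}{\pi}\ln\left[1+\frac{S}{D(\hat\rho_\beta\|\hat\rho_{\beta'})}\right]
\end{equation}
for every real $\beta'\ne\beta$. This constraint involves equilibrium quantities alone.

The bounds also apply to the loss of information from a subsystem, as formulated in Ref.~\cite{VSG}. A subsystem of dimension $D_S$ starts in a basis state $|k\ra$ and interacts, through a Hamiltonian $\hat H$, with a reservoir of dimension $D_E$ in a state $\hat\rho_E$. Let $P(t)$ be the probability of finding $|k\ra$ again, averaged over $k$. It is proved there that
\begin{equation}
P(t)\ge f^2\,|\la e^{-iEt}\ra|^2,\qquad f=D_E^{-1/2}\,\tr\sqrt{\hat\rho_E},
\end{equation}
where the eigenvalues $E$ of $\hat H$ have weights proportional to $\la E|\mathbf 1\otimes\sqrt{\hat\rho_E}|E\ra$. We identify $W$ with $E$ or $-E$ and let $\beta>0$ be arbitrary. Then $P(t)\le P_{\rm scr}<f^2$ on $[t_1,t_2]$ implies Eq.~(\ref{window}) with $S=\ln(f^2/P_{\rm scr})$, and Eqs.~(\ref{cost})--(\ref{tstar}) bound the scrambling time.

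To compare, we take a strip of width $\beta$ bordered by the real axis, which is the geometry used in Ref.~\cite{VSG} for thermal reservoirs. Define $M=\max(0,-\beta\Delta F)$ and $Q=M-\ln\la e^{-yW}\ra$. In this notation, the speed limit of that work states that, for every $0<y<\beta$,
\begin{equation}\label{vsg}
t_1\ge\frac\beta\pi\ln\frac{(S+2M)\sin\theta}{C\,Q},\qquad C=2(\pi^2+8)(2+\sqrt3)\,e^{\sqrt3-1}\approx277 .
\end{equation}
It follows from Eq.~(\ref{costy}) with a smaller constant. Indeed, $Q=J(y)+M+y\Delta F\ge J(y)+M(1-\theta/\pi)$, while $\phi(t_1)\le\phi(0)=(\pi-\theta)/2$. Hence $Q\ge(S+2M)\phi(t_1)/\pi$. Moreover,
\[
\phi(t_1)\ge\sin\phi(t_1)=\frac{\sin\theta}{|e^{\kappa t_1}-e^{i\theta}|}\ge\frac12e^{-\kappa t_1}\sin\theta .
\]
This gives Eq.~(\ref{vsg}) with $C=2\pi$. The bound (\ref{tstar}) goes further, in that it leaves no constant to be improved, as we show next.

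\subsection*{Quantum work statistics of the fastest scramblers}

We prove the following converse to Eq.~(\ref{tstar}). Fix $\beta$, $\epsilon>0$ and $r_0>0$. For all sufficiently large $\Sigma_*$, all $S\ge r_0\Sigma_*$ and all finite $t_2$, there is a finite-dimensional $\hat H_0$ whose negation, starting from the Gibbs state, satisfies
\begin{equation}\label{sharp}
\Sigma\le\Sigma_*,\qquad \LE(t)\le e^{-S}\quad\text{for}\quad (1+\epsilon)\,\frac\beta\pi\ln\left(1+\frac{S}{\Sigma_*}\right)\le t\le t_2 .
\end{equation}
The threshold on $\Sigma_*$ does not depend on $S$ or $t_2$. The statement thus covers the limit of large $S$ at any fixed ratio $S/\Sigma_*$, where it fixes the argument of the logarithm. It also covers large $S$ at fixed $\Sigma_*$, where it removes the factor of two left in Ref.~\cite{VSG}.

The sum rule suggests a zero-free amplitude whose modulus drops abruptly from $1$ to $e^{-S/2}$. The difficulty is that a work distribution must be nonnegative. We obtain one by taking a large power of a smoothed amplitude and then correcting the tails. Positivity of large powers is an idea known for polynomials and power series \cite{DeAngelis}.

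Let $a\ge a_0=1+r_0$ and let $\delta>0$ be small. For $z=t+iy$ with $-2\delta<y<\beta+2\delta$, put $\kappa_\delta=\pi/(\beta+4\delta)$ and $\zeta=e^{\kappa_\delta(z+2i\delta)}=e^{s+i\vartheta}$, so that $0<\vartheta<\pi$. With principal logarithms, define
\begin{equation}
h(z)=\frac{i(a-1)}{2\pi}\left[\ln\left(1-\frac1{a\zeta}\right)-\ln\left(1-\frac\zeta a\right)\right]-\delta z^2 .
\end{equation}
This function is analytic and obeys $h(-z^*)=h(z)^*$. Its real part is
\begin{equation}\label{Omega}
\re h=-\frac{a-1}{2}\,\Omega-\delta(t^2-y^2),\qquad
\pi\Omega={\rm arccot}\,\frac{(a^2+1)\cos\vartheta-2a\cosh s}{(a^2-1)\sin\vartheta}-\vartheta,
\end{equation}
with the arccotangent in $(0,\pi)$. This follows from $e^{i\vartheta}(a-1/\zeta)(a-\zeta^*)=a^2e^{i\vartheta}+e^{-i\vartheta}-2a\cosh s$. As $\Omega$ increases with $|t|$, the real function $K(y)=h(iy)$ satisfies
\begin{equation}\label{ridge}
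\re h(t+iy)\le K(y)-\delta t^2,\qquad K''(y)\ge2\delta .
\end{equation}
The second inequality follows from the first and from $h(t+iy)=K-itK'-t^2K''/2+O(t^3)$.

Expanding the logarithms gives
\[
K(y)=\delta y^2-\frac{a-1}{\pi}\sum_{m\ge1}\frac{\sin m\vartheta}{m\,a^{m}} .
\]
Because $(a-1)a^{-m}\le a_0^{1-m}$, the derivatives of $h$ near the imaginary axis are bounded uniformly in $a$. The series also shows that $K(0)\to0$, $K(\beta)\to0$ and $-\beta K'(0)\to1$ as $\delta\to0$, uniformly in $a$.

Fix $0<\eta<1/10$. For real $t\ge(1+\eta)\kappa_\delta^{-1}\ln a$ we have $|\zeta|/a\ge a_0^\eta>1$. Therefore $\pi\Omega\ge-\arg(1-a_0^\eta e^{2i\delta\kappa_\delta})$, which tends to $\pi$ as $\delta\to0$. We can thus fix a small $\delta$, independent of $a$, such that
\begin{equation}\label{choice}
K(\beta)-K(0)-\beta K'(0)\le1+\eta,\qquad 2\,\re[h(0)-h(t)]\ge(1-\eta)(a-1)
\end{equation}
at all these times.

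For $n>0$, consider
\begin{equation}
\mu(x)=\frac1{2\pi}\int_{-\infty}^\infty dt\;e^{nh(t+iy)-i(t+iy)x},\qquad -\delta\le y\le\beta+\delta .
\end{equation}
It is real by the symmetry of $h$, and independent of $y$ by Cauchy's theorem. Equation (\ref{ridge}) gives
\begin{equation}\label{mubound}
|\mu(x)|\le(4\pi n\delta)^{-1/2}e^{nK(y)+yx},
\end{equation}
and Fourier inversion gives $\int dx\,\mu(x)e^{izx}=e^{nh(z)}$ for $-\delta<\im z<\beta+\delta$. At $x=-nK'(y)$, the substitution $t=v/\sqrt n$ leads to
\begin{equation}
\sqrt n\,e^{-nK-yx}\mu(x)=\frac1{2\pi}\int dv\;e^{n[h(iy+v/\sqrt n)-K]+i\sqrt n\,vK'}\ \longrightarrow\ \frac{1}{\sqrt{2\pi K''}}
\end{equation}
as $n\to\infty$. The integrand is dominated by $e^{-\delta v^2}$ and the third derivative of $h$ is uniformly bounded near the imaginary axis, so the convergence is uniform in $y$ and $a$. For large $n$, then, $\mu>0$ on the interval $I=[x_-,x_+]$, where $x_-=-nK'(\beta+\delta)$ and $x_+=-nK'(-\delta)$.

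To control the sign outside $I$, let $y_1=-\delta/2$ and $y_2=\beta+\delta/2$. We use Eq.~(\ref{mubound}) with $y=-\delta$ for $x>x_+$, and with $y=\beta+\delta$ for $x<x_-$. Together with $K(y_j)\ge K(y)+(y_j-y)K'(y)+\delta(y_j-y)^2$, this yields
\begin{equation}
\int_{x\notin I}dx\,|\mu(x)|e^{-y_jx}\le\frac{4\,e^{-n\delta^3/4}}{\delta\sqrt{4\pi n\delta}}\;e^{nK(y_j)},\qquad j=1,2 .
\end{equation}
The integral of $\mu e^{-y_jx}$ over the whole line is $e^{nK(y_j)}$. For large $n$, independently of $a$, the left-hand side is therefore at most $\frac13\int_Idx\,\mu e^{-y_jx}$.

Now let $k(x)=\min(e^{y_1x},e^{y_2x})$. At fixed $W$, the function $m(x)=k(W-x)e^{y_1x}$ is nonincreasing, so
\begin{equation}
\int_{x_+}^\infty dx\,|\mu(x)|\,k(W-x)\le\frac{m(x_+)}{3}\int_Idx\,\mu(x)e^{-y_1x}\le\frac13\int_Idx\,\mu(x)\,k(W-x).
\end{equation}
The same bound holds for $x<x_-$, because $k(W-x)e^{y_2x}$ is nondecreasing. The convolution $\mu*k$ is thus positive everywhere, and after normalization it is a probability density $p(W)$.

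Its characteristic function is $e^{n[h(z)-h(0)]}$ times that of the normalized kernel $k$, whose modulus is at most one on the real axis. The quantity (\ref{Sigma}) is additive under convolution, and the kernel contributes a finite constant $c_\delta$. By Eq.~(\ref{choice}),
\begin{equation}
\Sigma\le(1+\eta)n+c_\delta,\qquad -\ln\LE(t)\ge(1-\eta)(a-1)n\quad\text{for}\quad t\ge(1+\eta)\kappa_\delta^{-1}\ln a .
\end{equation}
Choose $n=(1-2\eta)\Sigma_*$ and $a=1+(1+4\eta)S/\Sigma_*$. For large $\Sigma_*$ we obtain $\Sigma<\Sigma_*$. We also obtain $-\ln\LE>S$, since $(1-\eta)(1-2\eta)(1+4\eta)>1$. Finally, $\ln a\le(1+4\eta)\ln(1+S/\Sigma_*)$, so the decay sets in by the time stated in Eq.~(\ref{sharp}) once $\eta$ and $\delta$ are small enough.

It remains to realize this distribution in a finite system. Truncating and binning $p(W)$ changes $\Sigma$, and $\chi(t)$ uniformly on $[0,t_2]$, by arbitrarily small amounts. Call the resulting work values $W_j$. Let $\hat H_0$ have levels $-W_j/2$, with degeneracies $N_j$ chosen so that the normalized weights $N_je^{\beta W_j/2}$ approximate the binned probabilities as closely as desired. The quench $\hat H_0\to-\hat H_0$ produces the work $W_j$ with exactly these weights. The strict inequalities survive a sufficiently fine approximation, which proves Eq.~(\ref{sharp}).

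The same distribution saturates the bound for a subsystem. Take a maximally mixed reservoir, so that $f=1$, made of $D_S$ identical parts. Let part $\alpha$ have a Hamiltonian $\hat h_\alpha$ whose normalized density of states approximates $p(W)$, and set
\begin{equation}
\hat H=\sum_{\alpha=1}^{D_S}|\alpha\ra\la\alpha|\otimes\hat h_\alpha ,
\end{equation}
where $\{|\alpha\ra\}$ is the Fourier transform of the basis $\{|k\ra\}$. The density of states of $\hat H$ is that of one part. Each coherence between $\alpha\neq\alpha'$ is multiplied by $|\chi(t)|^2$, so the state of the subsystem and its return probability are
\begin{equation}
\hat\rho_k(t)=\LE(t)\,|k\ra\la k|+[1-\LE(t)]\frac{\mathbf 1}{D_S},\qquad P(t)=\LE(t)+\frac{1-\LE(t)}{D_S}.
\end{equation}
For $D_S\ge e^S$ we have $P(t)\le2e^{-S}$ throughout the window of Eq.~(\ref{sharp}). The factor of two shifts $S$ by $\ln2$ and is absorbed in $\epsilon$ when $\Sigma_*$ is large. Thus $t_*$ is also the optimal universal bound, in terms of $\beta$, $S$ and $\Sigma$, on the time for sustained scrambling of a subsystem.

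\section*{Conclusion}

We have shown that the work statistics of a finite quantum system and the pair of forward and reverse Loschmidt echoes carry the same information, apart from the free-energy difference. The dissipated work is a weighted integral of the logarithms of these echoes, plus a nonnegative contribution from Fisher zeros. The least dissipation compatible with an echo at one time is achieved by a qubit, and the resulting bound joins the Mandelstam--Tamm and Margolus--Levitin limits. A sustained decay to $e^{-S}$ takes a time of at least $(\beta/\pi)\ln(1+S/\Sigma)$, and time reversal attains this value asymptotically. The saturating Hamiltonians are not required to be local, and whether few-body interactions can reach the same limit remains open.

\end{document}
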